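\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{{\mathbb C}}
\nc{\Z}{{\mathbb Z}}
\nc{\pone}{{\mathbb P}^1}
\nc{\g}{{\mathfrak g}}
\nc{\h}{{\mathfrak h}}
\nc{\n}{{\mathfrak n}}
\nc{\bb}{{\mathfrak b}}
\nc{\kk}{{\mathfrak k}}
\nc{\mm}{{\mathfrak m}}
\nc{\yy}{{\mathfrak y}}
\nc{\ghat}{\widehat{\g}}
\nc{\M}{{\mathbb M}}
\nc{\LL}{{\mathbb L}}
\nc{\UU}{{\mathbf U}}
\nc{\CC}{{\mathcal C}}
\nc{\OO}{{\mathcal O}}
\nc{\ZZ}{{\mathcal Z}}
\nc{\ep}{\epsilon}
\nc{\ga}{\gamma}
\nc{\om}{\omega}
\nc{\la}{\lambda}
\nc{\pa}{\partial}
\nc{\wt}{\widetilde}
\nc{\Op}{\on{Op}}
\nc{\Fun}{\on{Fun}}
\nc{\Ann}{\on{Ann}}
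\nc{\GK}{\on{GKdim}}
\nc{\ppart}{(\!(t)\!)}

\begin{document}

\title{Spectra of Gaudin algebras on arbitrary modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Frenkel and Toledano Laredo showed that a Gaudin algebra acts on
$M_1\otimes\dots\otimes M_N$ through the algebra of functions on a scheme of
opers on $\pone$, which is defined by one local condition for each $M_i$. We
prove that for a regular twist at infinity there are no further relations. The
image of the Gaudin algebra is exactly this algebra of functions for all modules
with regular central characters, and for all modules over $\mathfrak{sl}_n$. For
every simple Lie algebra and all modules the same holds up to nilpotents, and
this remains true for the zero twist. This extends the known description of the
spectra on finite-dimensional modules.
\end{abstract}

\maketitle
\tableofcontents

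\section{Introduction}

The Gaudin algebras of a simple Lie algebra $\g$ are built from the center of the
affine algebra $\ghat$ at the critical level. By \cite{FF}, this center consists
of the functions on opers for the Langlands dual group $^LG$. The spectral
problem for Gaudin Hamiltonians thus becomes a question about opers on $\pone$.

\subsection{Opers realized on a module}

Fix distinct points $z_1,\dots,z_N\in\C$, positive integers $m_i$ and
$\chi\in\g\simeq\g^*$. Put $\g_m=\g[t]/t^m\g[t]$. The Gaudin algebra
${\mathcal A}_\chi\subset\bigotimes_iU(\g_{m_i})$ of \cite{FFT,R1} is a quotient
of $\Fun\Op_\chi$. Here $\Op_\chi$ is the space of opers with singularity of
order $m_i$ at $z_i$ and of order $2$ at $\infty$, with leading term determined
by $\chi$. For $\chi=0$ we require a regular singularity at $\infty$.

By the {\em spectrum} of ${\mathcal A}_\chi$ on $\bigotimes_iM_i$ we mean the
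spectrum of its image ${\mathcal A}_\chi(M_1,\dots,M_N)$ in
$\on{End}(\bigotimes_iM_i)$. This is a closed subscheme of $\Op_\chi$. It
contains all joint eigenvalues, and consists of them if the $M_i$ are
finite-dimensional. Feigin, Frenkel and Toledano Laredo ask in
\cite[Sect.~1.3]{FFT} which opers are realized on a given module, and their
Theorem~5.7 provides necessary conditions.

These conditions are local. For a $\g$-module $M$, let $\M$ be the induced
$\ghat$-module of critical level. The annihilator of $\M$ in the center defines a
closed subscheme $\Op_M(D)$ of the space of opers on the disc with regular
singularity. We call it the {\em local spectrum} of $M$. Let
$\Op_\chi^{(M_i)}\subset\Op_\chi$ be the subscheme of opers whose germ at $z_i$
lies in $\Op_{M_i}(D)$ whenever $m_i=1$. The proof of \cite[Theorem~5.7]{FFT}
gives a surjection
\begin{equation}\label{main}
\Fun\Op_\chi^{(M_i)}\twoheadrightarrow{\mathcal A}_\chi(M_1,\dots,M_N).
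\end{equation}

For irreducible finite-dimensional $M$, the local spectrum consists of the
monodromy-free opers with a given residue \cite{FG2}. For such modules,
Conjectures~2 and~4 of \cite{FFT} say that \eqref{main} induces a bijection on
points. Feigin, Frenkel and Rybnikov proved that in this case it is an
isomorphism for all regular $\chi$ \cite[Corollary~5]{FFR}. The case $\chi=0$ is
due to Mukhin, Tarasov and Varchenko in type $A$ \cite{MTV} and to Rybnikov in
general \cite{R2}. The proof in \cite{FFR} compares the dimension of the module
with the length of a finite scheme of opers. For work on eigenvectors in Verma
modules and their duals, see \cite[Sect.~6]{FFT} and \cite{EFK}.

\subsection{The local-to-global principle}

We show that the local conditions are sufficient without any finiteness or
highest weight assumption. A central character {\em occurs} in $M$ if its kernel
contains $Z(\g)\cap\Ann M$. It is {\em regular} if it corresponds to a free
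$W$-orbit in $\h^*$. A module is {\em faithful} if its annihilator in the
enveloping algebra is zero.

\begin{thm}\label{A}
Let $\chi$ be regular. Suppose that for each $i$ one of the following holds:
\begin{enumerate}
\item $m_i=1$ and all central characters occurring in $M_i$ are regular;
\item $m_i=1$, $\g=\mathfrak{sl}_n$ and $M_i$ is arbitrary;
\item $m_i$ is arbitrary and $M_i$ is faithful.
\end{enumerate}
Then \eqref{main} is an isomorphism.
\end{thm}

\begin{thm}\label{B}
Let $\chi$ be regular or zero, and let all $m_i=1$. For every simple $\g$ and
arbitrary $\g$-modules $M_1,\dots,M_N$, the kernel of \eqref{main} is nilpotent.
Thus an oper in $\Op_\chi$ belongs to the spectrum on $\bigotimes_iM_i$ if and
only if its germ at each $z_i$ belongs to $\Op_{M_i}(D)$.
\end{thm}

The points $z_i$ need not be generic, and $\chi$ need not be semi-simple.
Theorem~\ref{A} contains the isomorphism of \cite[Theorem~5.8]{FFT} and the
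description of the annihilator in \cite{FFR} as its two extreme cases. Neither is
used in the proof. A concrete new case is given in Corollary~\ref{prim}: for
modules with maximal annihilators and regular central characters, integral or
not, the spectrum consists of all opers with the prescribed residues and
{\em semi-simple} local monodromies.

We do not know whether the nilpotent kernel in Theorem~\ref{B} always vanishes.
We also do not treat non-zero singular $\chi$, or non-faithful modules at points
with $m_i>1$.

\subsection{The method}

As in \cite{R1,FFR}, we separate the points and degenerate $\chi$ to a principal
nilpotent element. Two tools then replace the dimension count. The first is a
version of Kashiwara's lemma for $\ghat$-modules. It is modeled on Kostant's
theory of Whittaker modules \cite{K2}; a related affine result is proved in
\cite{Ra}. The second is the action of vector fields on $\M$ obtained by
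differentiating in the level. This idea comes from \cite{BD,FG1}, where the
vector fields are identified with isomonodromic deformations.

\subsection{Plan of the paper}

Section~\ref{prel} sets up the Hamiltonians and their degeneration.
Sections~\ref{kash} and~\ref{def} develop the two tools, and the latter ends with
the proof of Theorem~\ref{A} and an example. Theorem~\ref{B} is proved in
Section~\ref{sing}.

\section{Gaudin algebras and local spectra}\label{prel}

In this section we write down the Hamiltonians and establish two facts about
their symbols.

\subsection{The center at the critical level}

Fix an invariant form $(\,,)$, a decomposition $\g=\n_-\oplus\h\oplus\n$ and a
principal $\mathfrak{sl}_2$-triple $\{e,2\check\rho,f\}$ with $f\in\n_-$. Let
$d_1,\dots,d_\ell$ be the exponents and $\nu=\dim\n=\sum d_j$. We write
$x_k=x\otimes t^k$ and set $\deg x_k=-k$. Let $\UU$ be the enveloping algebra of
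$\ghat=\g[t,t^{-1}]\oplus\C{\mathbf 1}$ at the critical level, and put
$$\kk=t^{-1}\g[t^{-1}],\qquad U=U(\kk).$$

An oper on the punctured disc has a canonical form
$$\pa_t+p_{-1}+\sum_jv_j(t)p_j,\qquad v_j(t)=\sum_nv_{j,n}t^{n-d_j-1}.$$
Under the Feigin--Frenkel isomorphism, $v_j(t)$ is the field of a $\g$-invariant
vector $S_j\in U$ of degree $d_j+1$. The symbols $P_j$ of the $S_j$ freely
generate $S(\g)^\g$ (see \cite[Sects.~5.1--5.2]{FFT}). Thus $v_{j,n}$ is a
central element of degree $n$. It is an infinite sum of monomials in
$U\cdot U(\g[t])$ with at most $d_j+1$ factors, and those with exactly $d_j+1$
factors come from $P_j$. We will use freely Kostant's results on regular elements
\cite{K1}. In particular, the $q_j=dP_j(f)$ form a basis of the centralizer
$\g^f$. Put
$$\ZZ=\C[v_{j,n}]_{n\in\Z},\quad Z=\C[v_{j,n}]_{n\ge0},\quad
\yy=(v_{j,n})_{n>d_j}\subset Z,\quad A=Z/\yy.$$

For a $\g$-module $M$, the $v_{j,n}$ with $n<0$ kill $\M=U\otimes M$, and $Z$
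acts through a homomorphism
$$\varphi:Z\to(U^{\on{op}}\otimes U(\g))^\g.$$
It preserves degrees, identifies $Z_0$ with $Z(\g)$, and is injective
\cite[Theorem~5.6]{FFT}. The ideal of the local spectrum is the graded ideal
$$I(M)=\Ann_Z\M=\varphi^{-1}(U\otimes\Ann M).$$

\subsection{The Hamiltonians}

Given series $x(u)$, linear in $x\in\g$, let $S_j\langle x(u)\rangle$ be obtained
from $S_j$ by replacing $x_{-k-1}$ with $\pa_u^kx(u)/k!$ and reversing the order
of the factors. If $V$ is a right $U$-module, then $v_j(u)$ acts on
$V\otimes_U\M=V\otimes M$ by
\begin{equation}\label{subst}
S_j\Big\langle u^{-1}(1\otimes x)+\sum_{p\ge0}u^p(x_{-p-1}\otimes1)\Big\rangle.
\end{equation}
This follows from the definition of normal ordering, by induction on the length
of a monomial.

For regular $\chi$, the space $\Op_\chi$ consists of the tuples of rational
functions $v_j(u)$ with poles of order at most $m_i(d_j+1)$ at $z_i$, no other
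poles, and $v_j(\infty)=P_j(\chi)$. For $\Op_0$ we require
$v_j(u)=O(u^{-d_j-1})$ at $\infty$. The Gaudin algebra is the image of
$\Fun\Op_\chi$ under
$$v_j(u)\mapsto S_j\Big\langle(\chi,x)+\sum_i\sum_{0\le p<m_i}
\frac{x_p^{(i)}}{(u-z_i)^{p+1}}\Big\rangle.$$
(Our $\chi$ has the opposite sign to that of \cite{FFT}.) Let $v^{(i)}_{j,n}$ be
the coefficient of $(u-z_i)^{n-d_j-1}$ in $v_j(u)$, or its image. Expanding at
$z_i$ and applying \eqref{subst} with $V=\bigotimes_{l\ne i}M_l$, we see that the
pull-back of $I(M_i)$ acts by zero. This gives \eqref{main}.

For $N=1$, $z_1=0$, $m_1=1$ and $\chi=f$ we have $\Fun\Op_f=A$. In this way $A$
acts on every $\g$-module $M$, and we write
$$K(M)=\Ann_AM\supset I(M)A.$$
For $0\le n\le d_j$, the image of $v_{j,n}$ in $U(\g)$ has order $d_j+1-n$ and
symbol $\pa_f^nP_j/n!$.

\begin{lem}\label{faithful}
For $N=1$, $\chi=f$ and any $m$, the map $\Fun\Op_f\to U(\g_m)$ is injective.
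\end{lem}

\begin{proof}
Filter $U(\g_m)$ by giving $x_p$ the degree $1-\on{ht}x$, where $\on{ht}$ is the
eigenvalue of $\on{ad}\check\rho$. The symbols of the generators are then the
polar coefficients of $P_j(f+\sum_{p<m}X_pu^{-p-1})$, viewed as functions of
$X_p\in\g$. We check that their differentials are independent at $f+eu^{-m}$. The
section $e+u^mf$ of $\g\otimes\OO(m)$ on $\pone$ takes regular values everywhere.
The bracket with it and the $dP_j$ therefore give an exact sequence
$$\g\otimes\OO(-1)\to\g\otimes\OO(m-1)\to\bigoplus_j\OO(m(d_j+1)-1)\to0.$$
The image of the first map has no $H^1$. Hence the second map is surjective on
global sections, as required.
\end{proof}

\subsection{Separating the points}\label{sep}

Annihilators are stable under conjugation, so a regular $\chi$ may be assumed to
lie in $f+\h+\n$. Then
$$\chi_\ep=\ep\on{Ad}(\ep^{\check\rho})\chi\in f+\ep\g[\ep].$$
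Let $\rho_\ep$ be the automorphism of $\bigotimes_iU(\g_{m_i})$ multiplying
$x_p^{(i)}$ by $\ep^{p+\on{ht}x}$. Put
$v^{(i)}_{j,n}(\ep)=\ep^n\rho_\ep(v^{(i)}_{j,n})$. Substitute $u=z_i+\ep t$ and
use that $S_j$ is homogeneous and $\h$-invariant. We find that
$v^{(i)}_{j,n}(\ep)$ is the coefficient of $t^{n-d_j-1}$ in
\begin{equation}\label{eps}
S_j\Big\langle(\chi_\ep,x)+\sum_p\frac{x_p^{(i)}}{t^{p+1}}+
\sum_{l\ne i}\sum_p\frac{\ep^{p+1}x_p^{(l)}}{(z_i-z_l+\ep t)^{p+1}}\Big\rangle.
\end{equation}
So it is polynomial in $\ep$. Its value at $\ep=0$ is the one-point Hamiltonian
with twist $f$, placed in the $i$th factor.

\subsection{Borel subalgebras in general position}

The next proof adapts Ginzburg's argument for the global nilpotent cone
\cite{Gi}. Let ${\mathcal B}$ be the flag variety of $\g$.

\begin{lem}\label{generic}
For generic $(\bb_1,\dots,\bb_N)\in{\mathcal B}^N$ the following holds. If
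$x_i\in\bb_i$, and the elements $\sum_ix_i/(u-z_i)$ and $f+s\sum_ix_i$ are
nilpotent for all $u$ and $s$, then all $x_i$ vanish.
\end{lem}

\begin{proof}
Such $x_i$ are nilpotent, so the tuples $(\bb_i,x_i)$ in question form a closed
conic subset of $T^*{\mathcal B}^N$. It suffices to show that each of its
components $Y$ is isotropic. Indeed, then $\dim Y\le\dim{\mathcal B}^N$, and the
generic fiber is a finite cone.

Put $x=\sum x_i$. A nilpotent element of $\g$ over any extension of $\C$ lies in
a Borel subalgebra defined over that field. After shrinking $Y$ we may therefore
assume that $Y$ is smooth and that there are morphisms
$\sigma_1,\sigma_2:Y\times\pone\to{\mathcal B}$ with
$$\sum_i\frac{x_i}{u-z_i}\in\sigma_1(u),\qquad f+sx\in\sigma_2(s).$$
We may also assume that each of the pairs $(\bb_i,\sigma_1(z_i))$ and
$(\sigma_1(\infty),\sigma_2(\infty))$ has constant relative position. Let a dot
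denote the derivative along a tangent vector to $Y$. The two members of each pair
are moved by the same element of $\g$. The residue theorem for
$(\sum x_i/(u-z_i),\dot\sigma_1(u))\,du$ then gives
$$\sum_i(x_i,\dot\bb_i)=\sum_i(x_i,\dot\sigma_1(z_i))
=(x,\dot\sigma_1(\infty))=(x,\dot\sigma_2(\infty)).$$
The function $(f+sx,\dot\sigma_2(s))$ is a polynomial of degree at most one in
$s$, with slope $(x,\dot\sigma_2(\infty))$. Now $\sigma_2(0)=\h+\n_-$ is
constant. So this slope also equals $(f,\dot a)$, where
$a=\pa_s\sigma_2(0)\in\g/(\h+\n_-)$. Thus the Liouville form restricts to the
exact form $d(f,a)$ on $Y$.
\end{proof}

\begin{cor}\label{fg}
Let $\bb$ be a generic Borel subalgebra. Every quotient $L$ of
$U(\g)/U(\g)[\bb,\bb]$ is finitely generated over $A$, and
$\dim A/K(L)=\GK L$. Every Verma module for $\bb$ is free over
$\C[v_{j,n}]_{1\le n\le d_j}$.
\end{cor}

\begin{proof}
By the case $N=1$ of the lemma, the symbols $\pa_f^nP_j$, $0\le n\le d_j$, have
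no common zero in $\bb\setminus0$. Hence $\on{gr}L$, which is a quotient of
$\Fun\bb$, is finite over them. This gives the first two claims. The $\nu$
symbols with $n\ge1$ form a homogeneous system of parameters in the polynomial
ring $\Fun[\bb,\bb]$, which gives the last one.
\end{proof}

\section{An analogue of Kashiwara's lemma}\label{kash}

The $A$-module $M$ is a space of coinvariants of $\M$. In this section we show
that it controls a completion of $\M/\yy\M$.

\subsection{The weight filtration}

Let $\psi$ be the character of $\kk$ given by $\psi(x_{-n})=\delta_{n,1}(f,x)$,
and put $\wt\xi=\xi-\psi(\xi)$ for $\xi\in\kk$. Give $\wt x_{-n}$ the
{\em weight} $n$. This defines a grading $U=\bigoplus_pU_p$, different from the
grading by degree. Set $F^p\M=U_{\ge p}\M$. By \eqref{subst}, $\M/F^1\M$ is $M$
with its action of $A$.

We also use the {\em principal degree}, equal to $-k-\on{ht}x$ on $x_k$. It is
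compatible with weights, since $\psi$ vanishes outside principal degree zero. By
$\h$-invariance, $\varphi(Z_n)$ has principal degree $n$.

\begin{lem}\label{graded}
The annihilator of $\M/F^{p+1}\M$ in $Z$ is a graded ideal which agrees with
$I(M)$ in degrees at most $p$. In particular, $K(M)$ is graded.
\end{lem}

\begin{proof}
It is the preimage under $\varphi$ of $U_{>p}\otimes U(\g)+U\otimes\Ann M$, which
is homogeneous for the principal degree. Moreover,
$\varphi(Z_n)\subset U_{\le n}\otimes U(\g)$.
\end{proof}

Let $u=\wt\xi_1\cdots\wt\xi_r\in U_p$ and $k\ge0$. Moving $x_k$ to the right
gives $x_ku=\sum_I\wt\xi_I\,[x_k,\xi_{I'}]$. Here $I$ runs over the subsets of
$\{1,\dots,r\}$, $I'$ is the complement, and the bracket is iterated. If $I'$ has
weight greater than $k$, the bracket lies in $\kk$. Therefore
\begin{equation}\label{comm}
x_ku\in\sum_{\on{wt}I'=k+1}\psi([x_k,\xi_{I'}])\,\wt\xi_I+U_{\ge p-k}\UU.
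\end{equation}
The same calculation applies at any level. It shows that at any level
\begin{equation}\label{cont}
x_kF^p\M\subset F^{p-k-1}\M\qquad(k\in\Z),
\end{equation}
the case $k<0$ being obvious.

\begin{lem}\label{lead}
For $w\ge1$, the element $v_{j,d_j+w}$ equals $(q_j)_{-w}$ plus a sum of terms in
$U_{>w}\UU$.
\end{lem}

\begin{proof}
In each monomial write the factors from $\kk$ as $\wt\xi+\psi(\xi)$ and expand.
These factors have total degree at least $d_j+w$. A term in which $g$ of them are
replaced by scalars thus has weight at least $d_j+w-g$. The terms with $g=d_j+1$
add up to $\delta_{w,1}P_j(f)=0$. If $g=d_j$, the weight is positive, so exactly
one more factor is present and it lies in $\kk$. These terms come from $P_j$ and
add up to $dP_j(f)_{-w}$; note that $(f,q_j)=0$.
\end{proof}

\subsection{The category $\CC$}

Let $\CC$ be the category of right $\UU$-modules $E$ such that
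$$E=\bigcup_pE_p,\qquad E_p=\{b\in E\mid bU_{>p}=0\}.$$
By \eqref{comm}, any module generated by such vectors lies in $\CC$. Only
finitely many monomials of $v_{j,n}$ act non-trivially on a given $E_p$. Hence
$\ZZ$ acts on $E$ by module endomorphisms, and its two actions on
$E\otimes_\UU\M$ agree.

\begin{prop}\label{kashiwara}
There are monomials $u_\beta\in U(\g[t])$, including $u_0=1$, such that for every
$E\in\CC$ killed by $\yy$ the map
$$\bigoplus_\beta E_0\to E,\qquad(b_\beta)\mapsto\sum_\beta b_\beta u_\beta,$$
is bijective.
\end{prop}

\begin{proof}
The graded dual $U^*$ is the algebra of functions on the pro-unipotent group
$H=\exp(t^{-1}\g[[t^{-1}]])$. For $b\in E_p$ define the symbol
$\sigma(b)\in E_0\otimes U_p^*$ to be the map $u\mapsto bu$. This embeds
$\on{gr}E$ into $E_0\otimes U^*$. By \eqref{comm}, for $k\ge0$ we have
$$bx_k\in E_{p+k+1},\qquad\sigma(bx_k)=\sigma(b)\,\phi_{x,k},$$
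where $\phi_{x,k}(g)$ is the coefficient of $t^{-k-1}$ in $(\on{Ad}(g)f,x)$.

The stabilizer $H^f$ of $f$ has Lie algebra $t^{-1}\g^f[[t^{-1}]]$. Orbits of
unipotent groups on affine varieties are closed. Applying this modulo each power
of $t^{-1}$, we see that the $\phi_{x,k}$ generate $\Fun H/H^f$. Choose a basis
of this algebra consisting of monomials in the $\phi_{x,k}$, and let $u_\beta$ be
the corresponding monomials in the $x_k$.

It remains to check that every symbol lies in $E_0\otimes\Fun H/H^f$. Let
$b\in E_p$ and $u\in U_{p-w}$. Then $bu\in E_w$, so Lemma~\ref{lead} gives
$bu(q_j)_{-w}=buv_{j,d_j+w}=0$. This is the required invariance.
\end{proof}

\begin{cor}\label{closure}
If the image of $a\in Z$ lies in $K(M)$, then $a\M\subset\yy\M+F^p\M$ for all
$p$.
\end{cor}

\begin{proof}
Let $E$ be the space of functionals on $\M$ which vanish on $\yy\M+F^p\M$ for
some $p$. By \eqref{cont} it is an object of $\CC$, and it is killed by $\yy$.
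The element $a$ kills $E_0=M^*$. By the proposition, it kills $E$.
\end{proof}

\section{Deformation away from the critical level}\label{def}

In this section we write $Z$, near a given central character, as a polynomial
ring over a finitely generated algebra which contains all local conditions. We
then deduce Theorem~\ref{A}.

\subsection{Vector fields on opers}

We label central characters by $\eta\in\h^*={}^L\h$ modulo $W$, so that the
highest weight $\eta-\rho$ corresponds to $\eta$. Let $\mm_\eta\subset Z_0$ be
the maximal ideal. Put
$$r_m(\eta)=\dim\on{Ker}_{\,^L\g}\big(\on{ad}(p_{-1}-\eta)-m\big),\qquad
r(\eta)=\sum_{m\ge1}r_m(\eta).$$

The space $\M=U\otimes M$ is a module of level $\kappa_c+\hbar(\,,)$ for every
$\hbar$. The field of $S_j$ gives operators $v_{j,n}(\hbar)$ on it, polynomial in
$\hbar$. For $m\ge1$ we have $v_{j,-m}(0)=0$, and we set
$$\nabla_{j,m}=\frac{d}{d\hbar}v_{j,-m}(\hbar)\Big|_{\hbar=0}.$$
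This operator has degree $-m$. By \eqref{cont} it maps $F^p\M$ to
$F^{p-m-d_j-1}\M$. The Poisson bracket on the center is by definition the
$\hbar$-linear term of the commutator. Hence
\begin{equation}\label{leibniz}
[\nabla_{j,m},a]=\xi_{j,m}(a)\quad(a\in Z),\qquad\xi_{j,m}=\{v_{j,-m},\cdot\}.
\end{equation}
Here we set the $v_{k,n}$ with $n<0$ equal to zero after taking the bracket, so
that $\xi_{j,m}$ is a derivation of $Z$ of degree $-m$.

\begin{lem}\label{kac}
The matrix $(\xi_{j,m}(v_{k,m}))_{j,k}$, whose entries lie in $Z_0$, has corank
$r_m(\eta)$ modulo $\mm_\eta$.
\end{lem}

\begin{proof}
The Feigin--Frenkel isomorphism takes our bracket to a non-zero multiple of the
Drinfeld--Sokolov bracket; see \cite{FF} and \cite[Sect.~8.3]{F}. At an oper with
connection operator $\delta$, the latter is given by the map
$$\{\sigma\in{}^L\g\ppart\mid\delta\sigma\in{}^L\bb\ppart\}/\,{}^L\n\ppart
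\longrightarrow{}^L\bb\ppart/\delta({}^L\n\ppart),\qquad\sigma\mapsto\delta\sigma,$$
from the cotangent to the tangent space. Since $\delta$ is injective on
$^L\n\ppart$, the kernel of this map is the space of horizontal sections.

Take $\delta=t\pa_t+p_{-1}-\eta$. This is the point over $\mm_\eta$ at which all
$v_{j,n}$ with $n\ne0$ vanish. There the map is graded, and our matrix is its
block in degree $\pm m$. The horizontal sections of this degree are the
$t^{\pm m}\sigma_0$, where $\sigma_0$ is an eigenvector of
$\on{ad}(p_{-1}-\eta)$ with eigenvalue $\mp m$. Both signs give the dimension
$r_m(\eta)$, because this operator is skew-symmetric.
\end{proof}

\subsection{Taylor expansion}

Fix $\eta$ and $c\ge1$, and put $r=r(\eta)$ and $\Lambda=Z_0/\mm_\eta^c$. A
subscript $\Lambda$ will denote reduction modulo $\mm_\eta^c$. By
Lemma~\ref{kac}, we can choose homogeneous free generators $\{w_\alpha\}$,
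$s_1,\dots,s_r$ of $Z_\Lambda$ over $\Lambda$, and $\Lambda$-linear combinations
$\xi_\alpha$ of the $\xi_{j,m}$ with $m=\deg w_\alpha$, such that
$$\xi_\alpha(w_{\alpha'})=\delta_{\alpha\alpha'},\qquad\xi_\alpha(s_k)=0$$
whenever $w_{\alpha'}$ and $s_k$ have degree $m$. Put
$R=Z_\Lambda/(w_\alpha)=\Lambda[s_1,\dots,s_r]$. Order the indices $\alpha$ and
introduce variables $\om_\alpha$ of degree $\deg w_\alpha$. With multi-index
notation, define
$$Z_\Lambda\to R[\om],\qquad
a\mapsto\sum_\ga\om^\ga\Big(\frac{\xi^\ga a}{\ga!}\bmod(w_\alpha)\Big).$$
By the Leibniz rule this is a graded algebra homomorphism. Modulo decomposable
elements it sends $w_\alpha$ to $\om_\alpha$ and $s_k$ to $s_k$, so it is an
isomorphism. From now on we identify $Z_\Lambda=R[\om]$. In particular,
$A_\Lambda$ becomes an $R$-algebra.

Let $J\supset\mm_\eta^c$ be a two-sided ideal of $U(\g)$, and let $M=U(\g)/J$.
Give $\M$ the topology defined by the $Z$-submodules
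$$\M^{(p)}=F^p\M+Z_{\ge p}\M.$$

\begin{lem}\label{haus}
This topology is Hausdorff. If $M\ne0$, then $\M\ne\M^{(1)}$.
\end{lem}

\begin{proof}
The bimodule $M$ is a Harish-Chandra module of finite length for $\g\oplus\g$,
with Iwasawa nilradical $\n_-\oplus\n$. By Casselman's theorem such a module is
separated in the adic topology of this nilradical; see \cite{SW} and
\cite[Sects.~3.8, 4.1]{W}. In particular, $\bigcap_k\n_-^kM=0$.

The space $U/U_{\ge p}$ is finite-dimensional, and $\varphi(Z_n)$ has principal
degree $n$. Hence $Z_n$ maps $\M/F^p\M$ into $(U/U_{\ge p})\otimes\n_-^kM$, where
$k\to\infty$ with $n$. As $\bigcap_pF^p\M=0$, the first claim follows. The second
holds because $Z_{\ge1}M\subset\n_-M\ne M$.
\end{proof}

Let $\nabla_\alpha$ be the operator on $\M$ corresponding to $\xi_\alpha$. It is
continuous. Let $\M_R$ be the quotient of $\M$ by the closure of $(\om)\M$, and
let $\theta_\ga:\M\to\M_R$ be the continuous map induced by $\nabla^\ga/\ga!$.
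Since the $\nabla_\alpha$ lower degrees, we obtain a map
$$\Theta:\M\to\M_R[\om],\qquad v\mapsto\sum_\ga\om^\ga\theta_\ga(v).$$
It is $R[\om]$-linear by \eqref{leibniz}. For $v\in M$ we have
$\Theta(v)=\theta_0(v)$.

\begin{lem}\label{taylor}
The map $\Theta$ is injective. Consequently, $b\in R$ kills $\M$ if and only if
it kills $\theta_0(M)$, and $\Ann_{Z_\Lambda}\M$ is generated by its intersection
with $R$.
\end{lem}

\begin{proof}
Let $(\om)_p$ be the ideal generated by the monomials $\om^\ga$ of degree at
least $p$. Suppose that $\Theta(v)=0$. We show by induction on $p$ that
$v\in(\om)_p\M+\M^{(k)}$ for all $k$. This is trivial for $p=0$. Assuming it for
$p$, write
$$v=\sum_{\deg\om^\ga=p}\om^\ga v_\ga+v'+v'',\qquad
v'\in(\om)_{p+1}\M,\quad v''\in\M^{(k')}.$$
For the finitely many $\ga$ in the sum we get
$\theta_0(v_\ga)=-\theta_\ga(v'')$. If $k'$ is large enough, it follows that
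$v_\ga\in(\om)\M+\M^{(k)}$. This completes the induction. Taking $p=k$ gives
$v\in\M^{(k)}$ for all $k$, so $v=0$. The remaining claims follow because $M$
generates $\M$.
\end{proof}

\begin{prop}\label{key}
{\em (1)} If $c=1$ and $M\ne0$, then the image of $K(M)$ in $A_\Lambda$ lies in
$(s_1,\dots,s_r)A_\Lambda$.

{\em (2)} If $A_\Lambda$ is a graded free $R$-module, then $K(M)=I(M)A$.
\end{prop}

\begin{proof}
Let $a\in Z_\Lambda$ represent an element of $K(M)$. Let $R'$ be a graded
quotient of $R$, and let $\la:R[\om]\to R'$ be a homogeneous $R$-linear map which
vanishes on $\yy$. Consider
$$\la_\M:\M\to R'\otimes_R\M_R,\qquad v\mapsto\sum_\ga\la(\om^\ga)\theta_\ga(v).$$
It kills $\yy\M$, since $\Theta$ is $R[\om]$-linear. It is continuous, since for
each $p$ all but finitely many of the $\la(\om^\ga)$ have degree at least $p$. By
Corollary~\ref{closure}, for $v\in M$ the element
$\la_\M(av)=\la(a)\theta_0(v)$ lies in the closure of zero.

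For (1), take $R'=R/(s_1,\dots,s_r)=\C$. Then $R'\otimes_R\M_R$ maps continuously
onto the discrete space $\M/\M^{(1)}$, which is a non-zero quotient of $M$. So
$\la(a)=0$ for every such $\la$, and this is the claim.

For (2), take $R'=R$ and let $\la$ run over the coordinates with respect to a
homogeneous basis of $A_\Lambda$. Since $\M_R$ is Hausdorff, each $\la(a)$ kills
$\theta_0(M)$. By Lemma~\ref{taylor} it kills $\M$. Hence $a\in I(M)+\yy$.
\end{proof}

\subsection{The case of one point}

Part (1) of the proposition, applied to a small module, will give the freeness
needed in part (2).

\begin{definition}
A central character $\eta$ is {\em admissible} if some non-zero highest weight
module with this central character has Gelfand--Kirillov dimension at most
$\nu-r(\eta)$.
\end{definition}

\begin{lem}\label{adm}
Regular central characters are admissible. For $\g=\mathfrak{sl}_n$ all central
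characters are admissible.
\end{lem}

\begin{proof}
Let $\eta$ be regular and dominant, with integral Weyl group $W_\eta$. Then
$r(\eta)$ is the number of reflections in $W_\eta$. The character of the simple
module $L(\eta-\rho)$ is the alternating sum of the characters of the Verma
modules with highest weights $w\eta-\rho$, $w\in W_\eta$ \cite[Kap.~2]{J1}. The
sum $\sum_w\on{sgn}(w)q^{-\langle w\eta,\check\rho\rangle}$ vanishes to order at
least $r(\eta)$ at $q=1$, as there are no skew-invariant polynomials of smaller
degree. So the principal specialization of the character has a pole of order at
most $\nu-r(\eta)$, as required.

For $\mathfrak{sl}_n$, let $k_a$ be the multiplicity of $a\in\C$ among the
coordinates of $\eta$. Then $r(\eta)=\sum\min(k_a,k_b)$, the sum being over the
pairs with $a-b\in\Z_{>0}$. For each coset of $\Z$ and each $i\ge1$, list in
decreasing order the $a$ in this coset with $k_a\ge i$. Concatenating the lists
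gives a permutation of $\eta$ which is regular, integral and dominant for a Levi
subalgebra with $r(\eta)$ positive roots. The corresponding parabolic Verma
module has Gelfand--Kirillov dimension $\nu-r(\eta)$.
\end{proof}

\begin{thm}\label{one}
If all central characters occurring in a $\g$-module $M$ are admissible, then
$K(M)=I(M)A$.
\end{thm}

\begin{proof}
Both sides depend only on $J=\Ann M$. Let $\eta$ be admissible. Choose $L$ as in
the definition, with respect to a generic Borel subalgebra. By
Corollary~\ref{fg} and Proposition~\ref{key}(1), applied to $U(\g)/\Ann L$,
$$\dim A/(\mm_\eta,s_1,\dots,s_r)\le\dim A/K(L)\le\nu-r.$$
Now $A/\mm_\eta A$ is a positively graded polynomial ring in $\nu$ variables. So
the $s_k$ form a regular sequence in it, and it is free over
$\C[s_1,\dots,s_r]$. For any $c$, a lift of a homogeneous basis generates
$A_\Lambda$ over $R$. Comparing lengths in each degree shows that it is a basis.
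Proposition~\ref{key}(2) therefore proves the theorem for
$M_{\eta,c}=U(\g)/(J+\mm_\eta^cU(\g))$. If $\eta$ does not occur in $M$, this
module is zero and there is nothing to prove.

Let $a\in Z_n$ represent an element of $K(M)$. Then $a\in I(M_{\eta,c})+\yy$ for
all $\eta$ and $c$. Let $T$ be the degree $n$ part of $(U\otimes U(\g)/J)^\g$,
which is a finitely generated $Z_0$-module. The kernel of $\varphi:Z_n\to T$ is
$I(M)_n$, and the preimage of $\mm_\eta^cT$ is $I(M_{\eta,c})_n$. By the
Artin--Rees lemma, $a\in(I(M)+\yy)_n+\mm_\eta^cZ_n$ for all $\eta$ and $c$.
Krull's intersection theorem gives $a\in I(M)+\yy$.
\end{proof}

\subsection{Multi-point generalization}

\begin{proof}[Proof of Theorem~\ref{A}]
We have $\Fun\Op_\chi=\bigotimes_iA_i$, where $A_i$ is the polynomial ring in the
polar coefficients $v^{(i)}_{j,n}$, $n\le d_j$, graded by $n$. Let
$K_i\subset A_i$ be the annihilator of $M_i$ for the one-point action with twist
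$f$. If $M_i$ is faithful, then $K_i=0$ by Lemma~\ref{faithful}. Otherwise
$A_i=A$ and $K_i=I(M_i)A$, by Lemma~\ref{adm} and Theorem~\ref{one}. Choose
graded complements $B_i$ to $K_i$ and put $B=\bigotimes_iB_i$.

We first show that $B$ spans $\Fun\Op_\chi^{(M_i)}$. For this step only, give
$v^{(i)}_{j,n}$ the degree $\max(n,0)$. For $n>d_j$, the function $v^{(i)}_{j,n}$
is an affine combination of the $v^{(l)}_{j,n'}$ with $n'\le d_j$. So the
pull-back of a homogeneous element of $I(M_i)$ equals its image in $K_i$ plus
terms of lower degree. The claim follows by induction on the degree.

It remains to see that no non-zero $a\in B$ kills $\bigotimes_iM_i$. Let $a_n$ be
the top homogeneous component of such an $a$. The annihilator of
$\bigotimes_iM_i$ is stable under $\rho_\ep$, so it contains
$\lim_{\ep\to0}\ep^n\rho_\ep(a)$. By Section~\ref{sep}, this limit is the image
of $a_n$ under the tensor product of the one-point maps. But that product is
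injective from $B$ to $\bigotimes_i\on{End}M_i$, a contradiction.
\end{proof}

The proof works for all admissible central characters. It also shows that the
algebras ${\mathcal A}_\chi(M_1,\dots,M_N)$ form a flat family, since $B$ depends
neither on $\chi$ nor on the $z_i$.

\subsection{Example: irreducible modules}

\begin{cor}\label{prim}
Let $M$ be irreducible with regular central character $\eta$. In the space of
opers with the corresponding residue, $\Op_M(D)$ has codimension
$$\nu-\tfrac12\GK\big(U(\g)/\Ann M\big).$$
If $\Ann M$ is a maximal ideal, the points of $\Op_M(D)$ are exactly the opers
with this residue and semi-simple monodromy.
\end{cor}

\begin{proof}
By the theorems of Duflo and Joseph (see \cite{J2}), $\Ann M=\Ann L$ for a simple
highest weight module $L$, and $\GK U(\g)/\Ann L=2\GK L$. By
Lemma~\ref{taylor} with $c=1$, the local spectrum is defined by a graded ideal
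$I_R\subset R$. Since $A_\Lambda$ is free over $R$, the height of $I_R$ equals
that of $I_RA_\Lambda$. By Theorem~\ref{one} and Corollary~\ref{fg}, this is
$\nu-\GK L$.

If $\Ann M$ is maximal, we may take $L=L(\eta-\rho)$ with $\eta$ dominant. By the
proof of Lemma~\ref{adm}, $I_R$ then has height $r$. So the underlying set of
$\Op_M(D)$ is $s_1=\dots=s_r=0$, which is irreducible of codimension $r$. An oper
with our residue has semi-simple monodromy if and only if the $r$ resonant terms
of its formal normal form vanish. These are $r$ polynomial equations. It thus
suffices to show that every such oper lies in $\Op_M(D)$.

Its connection is $^LG[[t]]$-equivalent to $\pa_t-\eta/t$. Hence it has
horizontal Borel reductions with each of the exponents in $W\eta$. They are
opposite to the oper reduction, because any Borel subalgebra meeting
$p_{-1}+{}^L\bb$ is opposite to $^L\bb$. The oper is therefore the Miura
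transform of a Cartan connection whose Wakimoto module has highest weight
$\eta-\rho$. The center acts on that module through our oper, and its top
component is a dual Verma module containing $L$; see
\cite[Theorem~6.1 and Sect.~6.3]{FFT}. So $I(L)$ vanishes at the oper.
\end{proof}

\section{Arbitrary central characters}\label{sing}

In this section we prove Theorem~\ref{B}. The freeness used above is no longer
available. Instead we follow a single oper along the degeneration of
Section~\ref{sep} and show that the corresponding fiber of the module does not
vanish.

\subsection{An exact functor}

Give $v_{j,d_j+w}$ the weight $w$ for $w\ge1$. Let $\CC^p\subset\CC$ consist of
the modules killed by all monomials of weight greater than $p$ in these elements.
Thus $\CC^0$ consists of the modules killed by $\yy$. Put
$${\mathcal P}_p=\UU/U_{>p}\UU,\qquad\text{so that}\qquad
{\mathcal P}_p\otimes_\UU\M=\M/F^{p+1}\M.$$
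By Lemma~\ref{lead}, the central element $v_{j,d_j+w}$ kills $E_{w-1}$, and so it
maps $E_k$ to $E_{k-w}$. Hence ${\mathcal P}_p\in\CC^p$.

\begin{lem}\label{Gamma}
The forgetful functor on $\CC^p$ has a direct summand $\Gamma$ with
$\Gamma(E)=E_0$ for $E\in\CC^0$. It is exact and commutes with direct sums, and
$\Gamma(E)$ generates $E$. If $T$ is generated by one vector $b\in\Gamma(T)$,
then $T/T\yy$ is a quotient of ${\mathcal P}_0$, and $\Gamma(T)=b\ZZ$.
\end{lem}

\begin{proof}
Let ${\mathcal Q}_k$ be the largest quotient of ${\mathcal P}_k$ lying in
$\CC^p$. The forgetful functor is $\varinjlim\on{Hom}({\mathcal Q}_k,\cdot)$, so
its endomorphism ring is $\varprojlim{\mathcal Q}_k$. This ring maps onto the
corresponding ring $\varprojlim{\mathcal Q}_k/{\mathcal Q}_k\yy$ for $\CC^0$,
because the maps ${\mathcal Q}_{k+1}\yy\to{\mathcal Q}_k\yy$ are surjective.
Elements of the kernel map $E$ to $E\yy$ and commute with $\yy$, so the kernel is
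nilpotent. The natural projection onto $E_0$ given by
Proposition~\ref{kashiwara} therefore lifts to an idempotent. Let $\Gamma$ be its
image. If $\Gamma(E)=0$, then $E=E\yy$, and so $E=0$. All claims except the last
now follow.

By exactness and Nakayama's lemma, the last claim reduces to
$({\mathcal P}_0)_0=1\cdot\ZZ$. Identify ${\mathcal P}_0$ with $U(\g[t])$ and
filter it by giving $x_k$ the degree $k+1$. The associated graded algebra is
$\Fun(f+t^{-1}\g[[t^{-1}]])$. The symbols of the $v_{j,n}$ with $n\le d_j$ are
the coefficients of the $P_j$. Since $f$ is regular, they generate the ideal of
the orbit $Hf$. The symbols of the $u_\beta$ form a basis modulo this ideal.
Hence ${\mathcal P}_0=\sum_\beta(1\cdot\ZZ)u_\beta$, and
Proposition~\ref{kashiwara} gives $({\mathcal P}_0)_0=1\cdot\ZZ$.
\end{proof}

\subsection{A non-vanishing statement}

Let $\tau$ be a point of $\on{Spec}Z$, and put $O_p=\C[\ep]/(\ep^p)$. We make
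$O_p$ into a $\ZZ$-algebra by $v_{j,n}\mapsto\ep^nv_{j,n}(\tau)$, where
$v_{j,n}(\tau)=0$ for $n<0$.

\begin{prop}\label{nonvan}
Let $L$ be a $\g$-module which is finitely generated over $A$, let $\LL$ be the
induced module, and let $\tau\in\Op_L(D)$. Let $E\in\CC$ carry a commuting action
of $O_{q+1}$ through which $\ZZ$ acts. If $\ep^qE\ne0$, then
$\ep^q(E\otimes_\UU\LL)\ne0$.
\end{prop}

\begin{proof}
Suppose that $L$ has $c$ generators over $A$. Fix $p>cq$ and work in $\CC^p$,
which contains $E$.

We first find one module with the required property. The module ${\mathcal P}_p$
is generated by finitely many vectors $b_1,\dots,b_k\in\Gamma({\mathcal P}_p)$.
Let $T\subset{\mathcal P}_p^{\oplus k}$ be generated by $(b_1,\dots,b_k)$, and
put ${\mathcal G}=T\otimes_\UU\LL$. By Lemma~\ref{Gamma},
${\mathcal G}/\yy{\mathcal G}$ is a quotient of $L$. So ${\mathcal G}$ has $c$
generators over $Z$. Since ${\mathcal P}_p$ is a quotient of $T^{\oplus k}$, the
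annihilator of ${\mathcal G}$ kills $\LL/F^{p+1}\LL$. By Lemma~\ref{graded}, it
maps to zero in $O_p$. The zeroth Fitting ideal lies in the annihilator and
commutes with base change. Hence ${\mathcal G}\otimes_ZO_p$ has length at least
$p>cq$, and it is not killed by $\ep^q$. By Nakayama's lemma, the module
$T'=T\otimes_\ZZ O_{q+1}$ satisfies $\ep^q(T'\otimes_\UU\LL)\ne0$.

It now suffices to show that $T'$ is a quotient of $E$. Write $O=O_{q+1}$, and
let $\langle b\rangle$ be the $O$-linear submodule generated by a vector $b$. For
$b\in\Gamma(E)$ we have $\Gamma\langle b\rangle=bO$ by Lemma~\ref{Gamma}. Like
any $O$-module, $\Gamma(E)$ is a direct sum of cyclic modules $b_\iota O$. The
map $\bigoplus\langle b_\iota\rangle\to E$ is bijective on $\Gamma$, so it is an
isomorphism. Since $\ep^qE\ne0$, for some $b=b_\iota$ the module $bO$ is free.
Let $b'\in\Gamma(T')$ be the generator of $T'$. The submodule
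$\langle(b,b')\rangle\subset E\oplus T'$ maps onto $T'$. Its projection to
$\langle b\rangle$ is bijective on $\Gamma$, and hence an isomorphism. So $T'$ is
a quotient of the summand $\langle b\rangle$ of $E$.
\end{proof}

\subsection{The case of regular $\chi$}

Let $\tau$ be a point of $\Op_\chi^{(M_i)}$. By the Nullstellensatz, we have to
show that $\tau$ lies in the spectrum. Choose generic Borel subalgebras $\bb_i$
and put
$$L_i=U(\g)/\big(U(\g)[\bb_i,\bb_i]+\Ann M_i\big).$$
By Duflo's theorem, each primitive ideal containing $\Ann M_i$ is the annihilator
of a quotient of $L_i$. So a power of $\Ann L_i$ lies in $\Ann M_i$, and the
local spectra of $L_i$ and $M_i$ have the same points. Since
$\Ann M_i\subset\Ann L_i$, it suffices to show that $\tau$ lies in the spectrum
on $\bigotimes_iL_i$. By Corollary~\ref{fg}, each $L_i$ is finitely generated
over $A$.

For any tuple of $\g$-modules $(X_i)$, let $Q$ be the quotient of
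$(\bigotimes_iX_i)[\ep]$ by the images of the commuting operators
$$D^{(i)}_{j,n}=v^{(i)}_{j,n}(\ep)-\ep^nv^{(i)}_{j,n}(\tau),\qquad n\ge0.$$
Call the tuple {\em good} if $\ep^qQ\ne\ep^{q+1}Q$ for all $q$. If
$a\in\Fun\Op_\chi$ kills $\bigotimes_iX_i$, then so does $\ep^k\rho_\ep(a)$. For
large $k$ this element acts on $Q$ by $\ep^ka(\tau)$. So for a good tuple
$a(\tau)=0$, and it is enough to prove that $(L_i)$ is good.

First let $X_i$ be a Verma module for $\bb_i$ whose central character is given by
the residue of $\tau$ at $z_i$. Then $D^{(i)}_{j,0}=0$. The $D^{(i)}_{j,n}$ with
$n>d_j$ are $\C[\ep]$-linear combinations of the $D^{(l)}_{j,n'}$ with
$n'\le d_j$. At $\ep=0$, Corollary~\ref{fg} shows that $\bigotimes_iX_i$ is free
over the polynomial ring in the $D^{(i)}_{j,n}$ with $1\le n\le d_j$. Lifting a
basis, we see that $Q/\ep^{q+1}Q$ is a non-zero free $O_{q+1}$-module. So this
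tuple is good.

Next we show that a good tuple stays good when $X_i$ is replaced by $L_i$. Let
$Q_i$ be defined like $Q$, but using only the operators at $z_i$. An oper in
$\Op_\chi$ is determined by finitely many Laurent coefficients at $z_i$. Hence
there is $k$ such that each $\ep^kD^{(l)}_{j,n}$ is a $\C[\ep]$-linear
combination of the $D^{(i)}_{j,n'}$. So $\ep^k$ kills the kernel of $Q_i\to Q$,
and goodness may be tested on $Q_i$.

The regular part of the series inside the brackets in \eqref{eps} makes
$V=(\bigotimes_{l\ne i}X_l)\otimes O_{q+1}$ a right $U$-module. The action of
$\wt x_{-n}$ on it is divisible by $\ep^n$. Therefore
$$E=(V\otimes_U\UU)\otimes_{\ZZ\otimes O_{q+1}}O_{q+1}$$
belongs to $\CC$. It does not depend on $X_i$. By \eqref{subst},
$$Q_i/\ep^{q+1}Q_i=E\otimes_\UU{\mathbb X}_i,$$
where ${\mathbb X}_i$ is induced from $X_i$. If the tuple is good, then
$\ep^qE\ne0$ for each $q$. By Proposition~\ref{nonvan}, the tuple with $L_i$ in
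place of $X_i$ is then good too. Replacing the factors one at a time, we obtain
Theorem~\ref{B} for regular $\chi$.\qed

\subsection{The case $\chi=0$}

Keep the modules $L_i$, with $(\bb_i)$ as in Lemma~\ref{generic}. Use the twist
$\ep f$, with the points $z_i$ fixed. Let $c_{j,k}(\ep)\in U(\g)^{\otimes N}[\ep]$
be the coefficient of $u^{-k}$ in the expansion of $v_j(u)$ at $\infty$, for
$1\le k\le N(d_j+1)$. These coefficients are coordinates on $\Op_f$, and $\Op_0$
is the subspace where those with $k\le d_j$ vanish.

A term of $v_j(u)$ containing $g$ factors $(\ep f,x)$ is $O(u^{g-d_j-1})$. So we
may define elements of $U(\g)^{\otimes N}[\ep]$ by
$$c'_{j,k}=\ep^{k-d_j-1}c_{j,k}(\ep)\quad(k\le d_j),\qquad
c'_{j,k}=c_{j,k}(\ep)\quad(k>d_j).$$
Their PBW symbols do not depend on $\ep$. They are the coefficients of $u^{-k}$
in $P_j(f+u^{-1}\sum_ix_i)$ and in $P_j(\sum_ix_i/(u-z_i))$, respectively. By
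Lemma~\ref{generic}, their only common zero in $\prod_i\bb_i$ is the origin.
Hence $(\bigotimes_iL_i)[\ep]$ is finitely generated over the polynomial ring in
$\ep$ and the $c'_{j,k}$. Its support is therefore closed and commutes with
specialization of $\ep$.

Let $\tau$ be a point of $\Op_0^{(M_i)}$. For $\ep\ne0$ it lies in the spectrum
with twist $\ep f$, by the regular case. Its coordinates $c'_{j,k}$ do not depend
on $\ep$, since they vanish for $k\le d_j$. So the point with the same
coordinates and $\ep=0$ also lies in the support. Thus $\bigotimes_iL_i$ has a
non-zero quotient on which the $c_{j,k}(0)$, $k>d_j$, act by their values at
$\tau$. These elements generate ${\mathcal A}_0$. This completes the proof of
Theorem~\ref{B}.\qed

\begin{thebibliography}{MTV}

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, {\em Quantization of Hitchin's
integrable system and Hecke eigensheaves}, preprint.

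\bibitem[EFK]{EFK} P. Etingof, E. Frenkel and D. Kazhdan, {\em A general
framework for the analytic Langlands correspondence}, arXiv:2311.03743.

\bibitem[FF]{FF} B. Feigin and E. Frenkel, {\em Affine Kac--Moody algebras at the
critical level and Gelfand--Dikii algebras}, Int. J. Mod. Phys. A {\bf 7},
Suppl. 1A (1992), 197--215.

\bibitem[FFR]{FFR} B. Feigin, E. Frenkel and L. Rybnikov, {\em Opers with
irregular singularity and spectra of the shift of argument subalgebra}, Duke
Math. J. {\bf 155} (2010), 337--363; arXiv:0712.1183.

\bibitem[FFT]{FFT} B. Feigin, E. Frenkel and V. Toledano Laredo, {\em Gaudin
models with irregular singularities}, Adv. Math. {\bf 223} (2010), 873--948;
arXiv:math/0612798.

\bibitem[F]{F} E. Frenkel, {\em Langlands correspondence for loop groups},
Cambridge University Press, 2007.

\bibitem[FG1]{FG1} E. Frenkel and D. Gaitsgory, {\em Local geometric Langlands
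correspondence and affine Kac--Moody algebras}, Progr. Math. {\bf 253} (2006),
69--260.

\bibitem[FG2]{FG2} E. Frenkel and D. Gaitsgory, {\em Weyl modules and opers
without monodromy}, Progr. Math. {\bf 279} (2010), 101--121.

\bibitem[Gi]{Gi} V. Ginzburg, {\em The global nilpotent variety is Lagrangian},
Duke Math. J. {\bf 109} (2001), 511--519.

\bibitem[J1]{J1} J. C. Jantzen, {\em Moduln mit einem h\"ochsten Gewicht},
Lecture Notes in Math. {\bf 750}, Springer, 1979.

\bibitem[J2]{J2} J. C. Jantzen, {\em Einh\"ullende Algebren halbeinfacher
Lie-Algebren}, Springer, 1983.

\bibitem[K1]{K1} B. Kostant, {\em Lie group representations on polynomial rings},
Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem[K2]{K2} B. Kostant, {\em On Whittaker vectors and representation
theory}, Invent. Math. {\bf 48} (1978), 101--184.

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, {\em Schubert calculus
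and representations of the general linear group}, J. Amer. Math. Soc. {\bf 22}
(2009), 909--940.

\bibitem[Ra]{Ra} S. Raskin, {\em W-algebras and Whittaker categories}, Selecta
Math. {\bf 27} (2021), article 46.

\bibitem[R1]{R1} L. Rybnikov, {\em The argument shift method and the Gaudin
model}, Funct. Anal. Appl. {\bf 40} (2006), 188--199.

\bibitem[R2]{R2} L. Rybnikov, {\em A proof of the Gaudin Bethe Ansatz
conjecture}, Int. Math. Res. Not. (2020), 8766--8785.

\bibitem[SW]{SW} J. T. Stafford and N. Wallach, {\em The restriction of
admissible modules to $\n$}, Trans. Amer. Math. Soc. {\bf 272} (1982), 333--350.

\bibitem[W]{W} N. Wallach, {\em Real reductive groups I}, Academic Press, 1988.

\end{thebibliography}

\end{document}
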